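\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\Nn}{\mathcal N}
\newcommand{\de}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\id}{{\sf id}}
\newcommand{\vp}{\varphi}
\def\Re{{\sf Re}\,}
\def\Im{{\sf Im}\,}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The Bieberbach problem in dimension two]{Boundary trajectories of infinitesimal generators and the Bieberbach problem in dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $m$-th Taylor coefficient of a mapping with parametric representation on the unit ball of $\C^2$ can exceed $m^{1+\varepsilon}$, for a fixed $\varepsilon>0$ and every large $m$. Hence the Bieberbach bound fails by a power of $m$ in every dimension $n\geq2$. The proof constructs infinitesimal generators whose flows move arbitrarily large sparse sets along the sphere and glue them in finite time, with controlled boundary dilation.
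\end{abstract}

\maketitle

\section{Introduction}

If $f(\zeta)=\zeta+a_2\zeta^2+\cdots$ is univalent in the unit disc $\D$, then $|a_m|\leq em$ by a theorem of Littlewood \cite{L}. The sharp bound $|a_m|\leq m$, conjectured by Bieberbach and attained by the Koebe function $k(\zeta)=\zeta/(1-\zeta)^2$, was proved by de Branges \cite{dB} by means of the Loewner equation.

In the unit ball $\B^n$ of $\C^n$, $n\geq2$, univalence alone gives no bound on the coefficients, and one considers instead the mappings produced by the Loewner equation. We recall the definition. Let $\Nn$ be the set of holomorphic maps $G:\B^n\to\C^n$ such that
\[
G(0)=0,\qquad dG_0=-\id,\qquad \Re\la G(z),z\ra\leq0\quad (z\in\B^n).
\]
These are the {\sl normalized infinitesimal generators}. A {\sl Herglotz field} is a family $G(\cdot,t)\in\Nn$ depending measurably on $t$. Its flow $(\vp_t)$ is defined by
\[
\frac{\de\vp_t}{\de t}(z)=G(\vp_t(z),t),\qquad \vp_0(z)=z.
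\]
We call $\vp_T$ a {\sl transition map of time $T$}. It is a univalent self-map of $\B^n$ fixing $0$, with differential $e^{-T}\id$ there. The class $S^0(\B^n)$ of mappings with {\sl parametric representation} consists of the limits $f=\lim_{t\to\infty}e^t\vp_t$. It was introduced by Graham, Hamada and Kohr \cite{GHK}, after work of Poreda in the polydisc. For $n=1$ it is the class of all normalized univalent functions.

Write $f=\sum_{m\geq1}P_m$ for the expansion of $f$ in homogeneous polynomials. The basic estimates are the following (see \cite{GHK} and \cite[Chapter 8]{GK}).

\begin{theorem}[Graham--Hamada--Kohr]\label{growth}
If $f\in S^0(\B^n)$, then $\|f(z)\|\leq k(\|z\|)$ for all $z\in\B^n$, and $|\la P_2(u),u\ra|\leq2$ for all unit vectors $u$.
\end{theorem}

By the Cauchy estimates, $\|P_m(u)\|\leq Cm^2$. Bracci and Roth \cite{BR} formulated the Bieberbach problem for $S^0(\B^2)$ as two questions: is it true that, for all $m\geq 3$,
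\begin{equation}\label{questions}
|\la P_m(e_1),e_1\ra|\leq m,\qquad |\la P_m(e_2),e_1\ra|\leq \frac{(m+1)^{(m+1)/2}}{m^{m/2}}\ ?
\end{equation}
For $m=2$ the first inequality is in Theorem \ref{growth} and the second is due to Bracci \cite{B}. We show that both answers are negative, and that even the order of growth in Littlewood's theorem is special to dimension one.

\begin{theorem}\label{main}
There exist absolute constants $\varepsilon>0$ and $m_0$ with the following property. For every $n\geq2$, all unit vectors $u,v\in\C^n$ and every $m\geq m_0$, there is $f\in S^0(\B^n)$ such that
\[
|\la P_m(u),v\ra|\geq m^{1+\varepsilon}.
\]
\end{theorem}

The reason lies in the boundary behavior of infinitesimal generators. Let $\vp$ be a transition map of time $T$ and let $p,p'\in\de\B^n$. We say that $\vp$ {\sl carries $p$ to $p'$ with weight $w>0$} if Julia's inequality
\begin{equation}\label{julia}
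\frac{|1-\la\vp(z),p'\ra|^2}{1-\|\vp(z)\|^2}\leq\lambda\,\frac{|1-\la z,p\ra|^2}{1-\|z\|^2}\qquad(z\in\B^n)
\end{equation}
holds with the number $\lambda>0$ given by $w=e^T\lambda^{-2}$. In the disc, a transition map carries at most one point to a given $p'$, and the weight is at most $1$. In dimension two the total weight arriving at one point from a single circle can grow exponentially with $T$.

\begin{theorem}\label{contacts}
There exist $W>1$ and $T_0>0$ such that for every integer $J\geq1$ there are a transition map $\vp$ of $\B^2$, of time at most $JT_0$, and $2^J$ distinct numbers $s_l\in[-\frac1{10},\frac1{10}]$, such that $\vp$ carries each $e^{is_l}e_1$ to $e_1$, with weights whose sum is at least $W^J$.
\end{theorem}

Weights are computed in Section \ref{traj} from the dilation of the generators along trajectories in the sphere. At a boundary null point this is the dilation which appears in the Julia--Wolff--Carath\'eodory theorem for generators of Bracci and Shoikhet \cite{BS} (see also Abate and Raissy \cite{AR}). In Section \ref{two} we construct generators with prescribed velocities at two boundary points. In Section \ref{gain} we use them to bring a second point close to $e_1$, in such a way that it acquires more weight than $e_1$ loses. In Section \ref{thin} we replace the two points by two finite sets, with estimates independent of their cardinality, and we glue one set onto the other. The construction can then be iterated, and this proves Theorem \ref{contacts}. Finally, in Section \ref{coeff} we deduce Theorem \ref{main} and discuss some open questions.

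From now on $n=2$ unless otherwise stated, and $c,C$ denote positive constants which may change from line to line.

\section{Infinitesimal generators and boundary trajectories}\label{traj}

Concatenating Herglotz fields shows that a composition of transition maps is a transition map. Under composition, times add and weights multiply. For the same reason, if $\vp$ has time $T$, then
\begin{equation}\label{concat}
f\in S^0(\B^2)\quad\Longrightarrow\quad e^Tf\circ\vp\in S^0(\B^2).
\end{equation}
All these notions are invariant under unitary changes of coordinates.

To prove that a holomorphic map $G$ with $G(0)=0$ and $dG_0=-\id$ belongs to $\Nn$, it suffices to check that $\limsup\Re\la G(z),z\ra\leq0$ at each point of $\de\B^2$. Indeed, one applies the maximum principle to $\Re(\la G(\zeta u),u\ra/\zeta)$ for each unit vector $u$.

\begin{definition}
A {\sl boundary trajectory} of a Herglotz field $G$ is a continuous, piecewise $C^1$ curve $p:[0,T]\to\de\B^2$ such that, on each piece, $G$ and $d_zG$ extend continuously to a neighborhood of the graph of $p$ in $\overline{\B^2}\times[0,T]$, and $\dot p(t)=G(p(t),t)$. Its {\sl dilation} is
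\[
\beta(t):=\Re\la d_zG_{(p(t),t)}(p(t)),p(t)\ra,
\]
and its {\sl weight} is $\exp\int_0^T(1-2\beta(t))\,dt$.
\end{definition}

\begin{lemma}\label{weight}
If $p$ is a boundary trajectory of weight at least $w$, then $\vp_T$ carries $p(0)$ to $p(T)$ with weight $w$.
\end{lemma}

\begin{proof}
Let $\rho(z)=1-\|z\|^2$. The function $-2\Re\la G(z,t),z\ra$ is nonnegative and vanishes at $p(t)$, so its differential at $p(t)$ is a multiple of $d\rho$. Differentiating in the radial direction, we see that the factor is $\beta(t)$. Put $z(t)=\vp_t(rp(0))$. By Gronwall's lemma $\|z(t)-p(t)\|\leq C(1-r)$ for $r$ near $1$. Therefore
\[
\frac{d}{dt}\rho(z(t))=\beta(t)\rho(z(t))+o(1-r)
\]
uniformly in $t$, and $\rho(z(T))/\rho(z(0))\to\lambda:=\exp\int_0^T\beta\,dt$ as $r\to1$. Julia's lemma \cite[Theorem 8.5.3]{Ru} gives \eqref{julia} with this $\lambda$.
\end{proof}

\begin{example}\label{koebe}
Let $g(\zeta)=-\zeta(1-\zeta)/(1+\zeta)$. The {\sl Koebe generator} $(g(z_1),-z_2)$ belongs to $\Nn$, and its flow multiplies $k(z_1)$ by $e^{-t}$. Hence $(k(z_1),z_2)\in S^0(\B^2)$. The points $e^{i\alpha}e_1$, $|\alpha|<\pi$, move according to $\dot\alpha=\tan(\alpha/2)$, and $2\beta-1=\tan^2(\alpha/2)$. Integrating, we find that the transition map of time $-2\log\kappa$, $0<\kappa\leq1$, carries $e^{i\alpha'}e_1$ to $e^{i\alpha}e_1$ with weight $\cos^2(\alpha/2)$, where
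\begin{equation}\label{shrink}
\alpha'=2\arcsin(\kappa\sin(\alpha/2)).
\end{equation}
\end{example}

\section{Generators tangent to the sphere at two points}\label{two}

\begin{definition}
A {\sl motion} is a Herglotz field $G$ on a compact interval, piecewise continuous in $t$, together with two boundary trajectories $x(t)\neq y(t)$. We require that on each piece $G$ extend, continuously in $(z,t)$ and holomorphically in $z$, to balls of fixed radius around $x(t)$ and $y(t)$. The motion is {\sl strict} if $G$ extends in the same way to a fixed neighborhood of $\overline{\B^2}$ and, for some $c>0$,
\[
\Re\la G(z,t),z\ra\leq-c\,{\rm dist}(z,\{x(t),y(t)\})^2\qquad(z\in\de\B^2).
\]
We write $\gamma:=\la y,x\ra$.
\end{definition}

\begin{lemma}\label{cayley}
Let $z\mapsto L_z$ be a complex linear map from $\C^2$ to the $2\times2$ matrices, with $\|L_z\|\leq\|z\|$. Then
\[
G(z):=(L_z-\id)(L_z+\id)^{-1}z
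\]
belongs to $\Nn$. Suppose that $\|p\|=1$, $\Re\la v,p\ra=0$, $L_p(p-v)=p+v$, and that $L_p$ is not unitary. Then $G$ is holomorphic near $p$, $G(p)=v$, and the dilation at $p$ is $(1+\|v\|^2)/2$.
\end{lemma}

\begin{proof}
Put $Z=(L_z+\id)^{-1}z$. Then $z=L_zZ+Z$ and $G=L_zZ-Z$, so
\[
\Re\la G(z),z\ra=\|L_zZ\|^2-\|Z\|^2\leq0.
\]
The contraction $L_p$ preserves the norm only on the line $\C(p-v)$, and $L_p(p-v)\neq-(p-v)$. Hence $L_p+\id$ is invertible, $Z(p)=(p-v)/2$ and $G(p)=v$. At $z=rp$,
\[
-2\Re\la G(z),z\ra=2(\|Z\|^2-\|L_pZ\|^2)+2(1-r^2)\|L_pZ\|^2.
\]
The first term is a nonnegative Hermitian form in $Z$ which vanishes at $Z(p)$, so it is $O((1-r)^2)$. The dilation is thus $2\|L_pZ(p)\|^2=(1+\|v\|^2)/2$.
\end{proof}

We give two ways of finding $L$. The first is the isometry argument of Pick interpolation theory (see \cite{AM}).

\begin{lemma}\label{isometry}
Let $x,y$ be $C^1$ curves in $\de\B^2$ with $|\gamma|<1$ and
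\begin{equation}\label{gram}
(1+\gamma)\dot\gamma+(1-\gamma)(\gamma+\la\dot y,\dot x\ra)=0.
\end{equation}
Then they are the trajectories of a motion, with dilations $(1+\|\dot x\|^2)/2$ and $(1+\|\dot y\|^2)/2$.
\end{lemma}

\begin{proof}
Equation \eqref{gram} says that $\la y+\dot y,x+\dot x\ra=\gamma\la y-\dot y,x-\dot x\ra$. So the assignments
\[
x\otimes(x-\dot x)\mapsto x+\dot x,\qquad y\otimes(y-\dot y)\mapsto y+\dot y
\]
define an isometry on a two-dimensional subspace of $\C^2\otimes\C^2$. Extend it by zero on the orthogonal complement, and let $L_zu$ be the image of $z\otimes u$. Then $L$ is continuous in $t$. Since $x$ and $y$ are independent, $x\otimes u$ lies in the subspace only if $u\in\C(x-\dot x)$. Thus $L_x$ is not unitary, and likewise $L_y$. Apply Lemma \ref{cayley}.
\end{proof}

\begin{lemma}\label{slow}
Let $x,y:[0,1]\to\de\B^2$ be piecewise $C^1$ curves such that
\begin{equation}\label{region}
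2|\gamma|\,|1-\gamma|<1-|\gamma|^2.
\end{equation}
For large $N$, the curves $x(t/N),y(t/N)$, $0\leq t\leq N$, are the trajectories of a motion, and both weights tend to $1$ as $N\to\infty$.
\end{lemma}

\begin{proof}
For $j=1,2,3$, let $a_j,b_j$ be independent unit vectors in $\C^2$, and put $\gamma_j=\la b_j,a_j\ra$. Define a trilinear form $\Phi$ on these bases by
\[
\Phi(a_1,a_2,a_3)=\Phi(b_1,b_2,b_3)=1,\quad \Phi(b_1,a_2,a_3)=\gamma_1,\quad\Phi(a_1,b_2,b_3)=\overline{\gamma_1},
\]
and by the analogues of the last two formulas for $j=2,3$. Thus $\Phi(z,a_2,a_3)=\la z,a_1\ra$, and similarly in the other variables and with $b$ in place of $a$. Let $n_j=(b_j-\gamma_ja_j)/(1-|\gamma_j|^2)^{1/2}$. Then
\[
\Phi(a_1+t_1n_1,a_2+t_2n_2,a_3+t_3n_3)=1+\mu_1t_2t_3+\mu_2t_1t_3+\mu_3t_1t_2+O(|t_1t_2t_3|),
\]
where
\[
\mu_1=\frac{\overline{\gamma_1}-\gamma_2\gamma_3}{(1-|\gamma_2|^2)^{1/2}(1-|\gamma_3|^2)^{1/2}}
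\]
and $\mu_2,\mu_3$ are obtained by permuting the indices. Exchanging $a$ and $b$ conjugates the $\mu_j$. We claim that $\Phi$ has norm $1$ if all $|\mu_j|<1/2$.

Let $M(z)$ be the matrix of $\Phi(z,\cdot,\cdot)$ in orthonormal bases, and put
\[
D(\zeta)=\det(\|z\|^2\id-M(z)M(z)^*),\qquad z=a_1+\zeta b_1.
\]
This is a polynomial of degree at most $2$ in each of $\zeta,\overline\zeta$. The singular values of $M(a_1)$ are $1$ and $|\mu_1|<1$. So, for small $\zeta$, the form $\Phi(z,\cdot,\cdot)$ attains its norm near $(a_2,a_3)$. The expansion above then gives $\|M(z)\|^2\leq(1-c|\zeta|^2)\|z\|^2$. Hence $D(0)=0$ and $D(\zeta)\geq c|\zeta|^2$ near $0$, and $D$ has no terms of total degree less than $2$. The same argument at $b_1$, applied to $|\zeta|^4D(1/\zeta)$, shows that $D$ has no terms of total degree greater than $2$. Thus $D$ is homogeneous, and so it is positive on $\C\setminus\{0\}$. By connectedness $\|M(z)\|<\|z\|$ for all $\zeta\neq0$, and the claim follows.

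Now use dots for the velocities of the slowed curves. Take
\[
a_1=x,\qquad a_2=\frac{x-\dot x}{\|x-\dot x\|},\qquad a_3=\frac{\overline{x+\dot x}}{\|x+\dot x\|},
\]
and define the $b_j$ in the same way from $y$. As $N\to\infty$, each $|\mu_j|$ tends uniformly to $|\gamma||1-\gamma|/(1-|\gamma|^2)<1/2$. Define $L$ by $\la L_zu,u'\ra=\Phi(z,u,\overline{u'})$. For large $N$, Lemma \ref{cayley} applies at $x$ and at $y$. The weights are $\exp(-\int\|\dot x\|^2dt)$ and $\exp(-\int\|\dot y\|^2dt)$, and both integrals are $O(1/N)$.
\end{proof}

\begin{lemma}\label{perturb}
\begin{enumerate}
\item For every $d>0$ there is $c>0$ such that any two $C^1$ curves in $\de\B^2$ with $\|x-y\|\geq d$ and speeds at most $c$ are the trajectories of a motion with both dilations equal to $2$.
\item Given a motion, there are strict motions with the same initial and final points and with weights arbitrarily close to the given ones.
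\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Delta(z)={\rm dist}(z,\{x,y\})$ and put $G^0(z)=-\omega(z)z$, where
\[
\frac2{\omega(z)}=\frac1{1-\la z,x\ra}+\frac1{1-\la z,y\ra}.
\]
Then $G^0$ is normalized, is holomorphic near $\overline{\B^2}$, and vanishes at $x$ and $y$ with dilation $2$. On the sphere $2\Re(1-\la z,x\ra)=\|z-x\|^2$, so $\Re\omega=|\omega|^2\Re(1/\omega)\geq c\Delta^2$ there. We shall also use polynomial maps $Q$ of fixed degree, with $Q(0)=0$, $dQ_0=0$ and prescribed $1$-jets at $x$ and $y$. Choosing the solution of least Euclidean norm makes $Q$ linear in the jets and continuous in $(x,y)$.

(1) Let the jets of $Q$ be those of skew-Hermitian linear maps taking $x$ to $\dot x$ and $y$ to $\dot y$. At $x$, for instance, we use
\begin{equation}\label{skew}
Uz=\la z,x\ra\dot x-\la z,\dot x\ra x+\la x,\dot x\ra\la z,x\ra x.
\end{equation}
Then $|\Re\la Q(z),z\ra|\leq C(\|\dot x\|+\|\dot y\|)\Delta^2$, and $G^0+Q$ is the required field.

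(2) For $r<1$ let $G^r(z)=G(rz,t)/r+Q(z)$, with $Q$ chosen so that $G^r$ and $G$ have the same $1$-jets at $x$ and $y$. As $r\to1$ we have $Q\to0$, and $\|G^r-G\|\leq o(1)\Delta^2$ in fixed neighborhoods of $x$ and $y$. Hence $\Re\la G^r(z),z\ra\leq o(1)\Delta^2$ on the whole sphere, uniformly in $t$. Fix $\delta>0$ and take $r$ close to $1$. After multiplying time by $1+\delta$, the field $(G^r+\delta G^0)/(1+\delta)$ gives a strict motion along the same curves. The logarithms of the weights change by $O(\delta)$.
\end{proof}

\section{A motion which gains weight}\label{gain}

By Example \ref{koebe}, the Koebe generator brings points very close to $e_1$ to the positions $e_1$ and $ie_1$, with weights $1$ and $1/2$. This accounts for the factor $1/2$ below. Put $y_\theta=(\cos\theta,\sin\theta)$.

\begin{proposition}\label{split}
There exist $w_0,w_1>0$ with $w_0+w_1/2>1$ such that, for every $\theta\in(0,\pi/2)$, there is a strict motion from $(e_1,ie_1)$ to $(e_1,y_\theta)$ whose weights are greater than $w_0$ and $w_1$, respectively.
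\end{proposition}

\begin{proof}
Let $a>0$ be a small parameter.

{\sl Step 1: leaving the circle.} For $0\leq t\leq a^2$ set
\[
\gamma(t)=ie^{it}\cos(t/a),\qquad b(t)=\sin(t/a).
\]
Fix a small $t_0>0$. On $[t_0,a^2]$ let $x=Ue_1$ and $y=U(\gamma,b)$, where
\[
\dot U=U\begin{pmatrix}0&-\overline\nu\\ \nu&0\end{pmatrix},\qquad U(t_0)=\id,
\]
and $\nu(t)\in\C$ is to be determined. We have $\dot x=U(0,\nu)$ and $\dot y=U(\dot\gamma-\overline\nu b,\dot b+\nu\gamma)$, so \eqref{gram} becomes
\[
\overline\nu=-\frac{\gamma}{\dot b}\left(1+\frac{1+\gamma}{1-\gamma}\,\frac{\dot\gamma}{\gamma}+|\nu|^2\right).
\]
Here
\[
\frac{1+\gamma}{1-\gamma}=i+O(a^2),\qquad\frac{\dot\gamma}\gamma=i-\frac t{a^2}+O(a^2),\qquad\dot b=\frac{1+O(a^2)}a.
\]
The contraction principle in $\{|\nu|\leq1\}$ gives a continuous solution, and $|\nu|=t/a+O(a^3)$. Thus
\[
\int_0^{a^2}|\nu|^2dt=\frac{a^4}3+O(a^6),\qquad \|\dot y\|^2=\frac1{a^2}+O(1).
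\]
We use Lemma \ref{isometry} on $[t_0,a^2]$. By Lemma \ref{perturb}.(1), we can pass from $(e_1,ie_1)$ to $(x(t_0),y(t_0))$ with weights tending to $1$ as $t_0\to0$. Taking $t_0$ small enough in terms of $a$, the weights of $x$ and $y$ in this step are
\begin{equation}\label{step1}
1-a^4/3+o(a^4)\qquad\hbox{and}\qquad e^{-1}+o(1)\qquad(a\to0).
\end{equation}

{\sl Step 2: passing the pole of $g$.} Restart time at $0$ and choose unitary coordinates in which $x=e_1$ and $y=(\gamma,b)$, with $b=(1-|\gamma|^2)^{1/2}$. Now $\gamma(0)=ie^{ia^2}\cos a$ and $b(0)=\sin a$. Keep $x$ fixed, and let $\dot\gamma=g(\gamma)$ until the time $t_1$ at which $|\gamma|=1/4$. With $\tau=\gamma/(1+\gamma)$, we have
\[
\gamma-\dot\gamma=2\tau,\qquad\dot b=|\tau|^2b.
\]
By analyticity, $[0,t_1]$ splits into finitely many intervals on which either $|\tau|\leq1$ or $|\tau|\geq1$.

Where $|\tau|\leq1$ we use Lemma \ref{isometry}, whose hypothesis holds since $\dot x=0$. The dilation is $1/2$ at $x$, and at $y$ it is
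\[
\tfrac12\|y-\dot y\|^2=2|\tau|^2+\tfrac12b^2(1-|\tau|^2)^2.
\]

Where $|\tau|\geq1$ we put $Z=z_1/(1+z_1)$ and use $G(z,t)=(g(z_1),-z_2\sigma)$, with
\[
\sigma=|\tau|^2-2\overline\tau Z+\frac{1-|\tau|^2}{\tau^2}(Z-\tau)^2.
\]
Then $\sigma=1$ at the origin, and
\begin{multline*}
-\Re\la G(z,t),z\ra=(1-\|z\|^2)|Z|^2\\
+|z_2|^2\left(|Z-\tau|^2+\Re\Big[\frac{1-|\tau|^2}{\tau^2}(Z-\tau)^2\Big]\right)\geq0.
\end{multline*}
So $G(\cdot,t)\in\Nn$. Moreover $G(x,t)=0$ and $G(y,t)=\dot y$, and the last formula shows that the dilations are $1/2$ at $x$ and $2|\tau|^2$ at $y$.

In this step, therefore, $x$ has weight $1$ and $y$ has weight
\[
e^{t_1}\frac{b(0)^4}{b(t_1)^4}\,e^{-I},\qquad I=\int_0^{t_1}b^2\max\{1-|\tau|^2,0\}^2dt.
\]
Let $a\to0$. Then $k(\gamma(t))=e^{-t}k(\gamma(0))\to-e^{-t}/2$. Hence $b(t)\to0$ for $t<\log2$. For $t>\log2$ we have $\gamma(t)\to-r$, where $r/(1+r)^2=e^{-t}/2$, and so $|\tau|\to r/(1-r)$ and $\dot r=-r(1+r)/(1-r)$. It follows that $e^{t_1}\to25/8$ and, by dominated convergence,
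\[
I\to\int_{1/4}^{1/2}\frac{(1-2r)^2}{r(1-r)^2}\,dr=\left[\log r+3\log(1-r)+\frac1{1-r}\right]_{1/4}^{1/2}=\frac23+\log\frac{16}{27}.
\]
Since $b(t_1)^2=15/16$, the weight of $y$ in this step is
\begin{equation}\label{step2}
\left(\frac{25}8\cdot\frac{256}{225}\cdot\frac{27}{16}\,e^{-2/3}+o(1)\right)a^4=(6e^{-2/3}+o(1))a^4.
\end{equation}
By \eqref{step1} and \eqref{step2}, the weights $w_x,w_y$ after the two steps satisfy
\[
w_x+\frac{w_y}2=1+\left(3e^{-5/3}-\frac13\right)a^4+o(a^4).
\]
As $e^{5/3}<9$, we can fix $a$ so that this exceeds $1$. Choose positive $w_0<w_x$ and $w_1<w_y$ with $w_0+w_1/2>1$.

{\sl Step 3: returning.} Condition \eqref{region} holds for $|\gamma|\leq1/4$ and for $\gamma\in[0,1)$. Move $\gamma$ along a segment to $0$, and then along a segment to $\cos\theta$. After that, move the pair to $(e_1,y_\theta)$ by a path of unitary maps. By Lemma \ref{slow}, this can be done with weights arbitrarily close to $1$. Lemma \ref{perturb}.(2) makes the whole motion strict.
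\end{proof}

\section{Moving and gluing thin sets}\label{thin}

To iterate Proposition \ref{split}, each stage has to keep on the sphere all the points which will be used in later stages. These points form sparse sets, in the following sense.

\begin{definition}
A family $s=(s_1,\ldots,s_N)$ of distinct real numbers is {\sl $K$-thin} if
\[
\#\{l:|s_l-s_j|\leq r\}\geq Nr^{1/12}/K\qquad\hbox{for all $j$ and all $0<r\leq1$.}
\]
\end{definition}

The image of a $K$-thin family under an injective $K'$-Lipschitz map, $K'\geq1$, is $KK'$-thin. {\sl No constant in this section depends on $N$.}

We need holomorphic cutoff functions, of the kind which goes back to Carleson \cite{C}. Given a $K$-thin family and $0<\eta\leq1$, put
\[
S(\zeta)=\frac1N\sum_{l=1}^N(1-\zeta e^{-is_l})^{-3/4},\qquad E_\eta=e^{-\eta S}.
\]
Let $h_\eta$ be the holomorphic function on $\D$ with $h_\eta(0)>0$ whose real part is the Poisson integral of $|E_\eta|$. By subharmonicity, $\Re h_\eta\geq|E_\eta|$. Fix a smooth function $0\leq\psi\leq1$ equal to $1$ on $[-2,2]$ and supported in $[-3,3]$. Define $h^*_\eta$ in the same way from the boundary values $\psi(\alpha/\eta)|E_\eta(e^{i\alpha})|$, $|\alpha|\leq\pi$.

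\begin{lemma}\label{flat}
Let $d(\zeta)=\min_l|\zeta-e^{is_l}|$. Then, on $\overline\D$,
\[
|\arg S|\leq3\pi/8,\qquad c\,d^{-2/3}\leq|S|\leq d^{-3/4}.
\]
The functions $E_\eta$ and $E_\eta/S$ are smooth on $\overline\D$ and vanish to infinite order at the points $e^{is_l}$. If $h$ is $h_\eta$ or $h_\eta^*$, then $h\in C^1(\overline\D)$, $\Re h(e^{is_l})=0$, and
\[
|h|\leq C\log(2/\eta),\qquad|h'|\leq C\eta^{-3/2}.
\]
The constants depend only on $K$. As elements of $C^1(\overline\D)$, the functions $E_\eta$, $E_\eta/S$ and $h$ depend continuously on $(s,\eta)$.
\end{lemma}

\begin{proof}
Each summand of $S$ has argument at most $3\pi/8$ in modulus, so both $|S|$ and $\Re S$ are comparable to the mean of the moduli. At least $cNd^{1/12}$ of the points lie within distance $2d$ of $\zeta$. This gives the bounds on $|S|$, and also
\[
|S^{(j)}|\leq C_jd^{-j}|S|\leq C_j|S|^{1+3j/2}.
\]
Since $|E_\eta|\leq e^{-c\eta|S|}$, the assertions on $E_\eta$ and $E_\eta/S$ follow. Moreover, the function $\phi(\alpha)=\Re h(e^{i\alpha})$ is smooth and $|\phi^{(j)}|\leq C_j\eta^{-3j/2}$. Its conjugate function is bounded by
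\[
C\int_0^\pi|\phi(\alpha+t)-\phi(\alpha-t)|\frac{dt}t\leq C\log(2/\eta),
\]
and the derivative of the conjugate function is bounded by
\[
C\int_0^\pi|\phi(\alpha+t)+\phi(\alpha-t)-2\phi(\alpha)|\frac{dt}{t^2}\leq C\eta^{-3/2}.
\]
In both integrals we split at $t=\eta^{3/2}$. Continuity in $(s,\eta)$ follows from pointwise continuity and the bounds on higher derivatives.
\end{proof}

\begin{proposition}\label{transport}
Let a strict motion of time $T$ go from $(x_0,y_0)$ to $(x_1,y_1)$, with weights greater than $w_0$ and $w_1$. There is $K$ such that the following holds for all small $\eta>0$. For every $2$-thin family $s$ in $[-\eta^2,\eta^2]$, there are $K$-thin families $s^x,s^y$ in $[-\eta/2,\eta/2]$ and a transition map of time $T$ which, for every $l$, carries
\[
e^{is^x_l}x_0\ \hbox{ to }\ e^{is_l}x_1\ \hbox{ with weight }w_0,\qquad e^{is^y_l}y_0\ \hbox{ to }\ e^{is_l}y_1\ \hbox{ with weight }w_1.
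\]
\end{proposition}

\begin{proof}
Let $\Lambda-1$ bound the moduli of the two dilations, and let $K=4e^{\Lambda T}$. Constants will depend only on the motion. Fix $t$ and two $K$-thin families $s^x,s^y$ in $[-\eta/2,\eta/2]$. We first modify $G=G(\cdot,t)$ so that it becomes tangent to the sphere at all the points $e^{is^x_l}x$ and $e^{is^y_l}y$.

{\sl Step 1: the expansion at $x$.} Take unitary coordinates with $x=e_1$, let $\beta$ be the dilation at $x$, and put $d=|1-z_1|$. As in \cite{BS}, we remove the dilation by means of a generator of automorphisms. With $U$ as in \eqref{skew}, let
\[
A(z)=Uz+\frac\beta2(z_1z-e_1),\qquad D=G-A.
\]
On the sphere $\Re\la A(z),z\ra=0$. We have $D(e_1)=0$, and $\Re\la D(z),z\ra$ has zero differential at $e_1$. Hence the first component $D_1$ has zero differential at $e_1$. Therefore
\[
R(z):=\Big(D_1(z_1,0)+z_2\frac{\de D_1}{\de z_2}(z_1,0),\ D_2(z_1,0)\Big)
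\]
satisfies
\begin{equation}\label{R}
|\la R(z),z\ra|\leq C(d^2+d|z_2|).
\end{equation}
We can write $D-R=(z_2^2a_1(z),z_2a_2(z))$ with $a_1,a_2$ holomorphic. Strictness and \eqref{R}, used at the points $((1-|z_2|^2)^{1/2},z_2)$ as $z_2\to0$, give $|a_1(e_1)|+\Re a_2(e_1)\leq-c$. Thus, in a fixed neighborhood of $x$ in the sphere,
\begin{equation}\label{horizontal}
\Re\la G(z)-R(z),z\ra\leq-c|z_2|^2.
\end{equation}

{\sl Step 2: the modified field.} Let $E_x$ and $h_x$ be the functions $E_\eta$ and $h_\eta^*$ of the family $s^x$, evaluated at $z_1=\la z,x\ra$. Put
\[
\chi_x=1-E_x,\qquad Y_x=\chi_x^4R+\eta^{7/4}h_x\,z.
\]
By Lemma \ref{flat} and the Herglotz formula,
\begin{equation}\label{far}
|\chi_x|\leq C\eta d^{-3/4}\ \hbox{ if }d\geq\eta,\qquad|h_x|\leq C\eta/d\ \hbox{ if }d\geq4\eta.
\end{equation}
If $d\leq\eta$, the harmonic measure of $\{e^{i\alpha}:2\eta\leq|\alpha|\leq\pi\}$ at $z_1$ is at most $C(1-|z_1|^2)/\eta$. So
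\begin{equation}\label{near}
|E_x|\leq\Re h_x+C|z_2|^2/\eta\qquad(z\in\de\B^2,\ d\leq\eta).
\end{equation}
Define $E_y,h_y,\chi_y,Y_y$ in the same way at $y$. By \eqref{far}, $\chi_x\chi_y=O(\eta)$ on the whole ball. Let
\[
\widetilde G=G-\frac{E_yY_x+E_xY_y}{1-\chi_x\chi_y}+E_xE_yQ,
\]
where $Q$ is the affine map for which $\widetilde G(0)=0$ and $d\widetilde G_0=-\id$. By \eqref{far}, $Y_x$ and $Y_y$ are $O(\eta^{11/4})$ on $\{\|z\|\leq1/2\}$. Hence $Q=O(\eta^{11/4})$.

We check that $\widetilde G\in\Nn$. Let $z\in\de\B^2$. By symmetry we may assume $\|z-x\|\leq\|z-y\|$. Then $\chi_y=O(\eta)$, $Y_y=O(\eta^{11/4})$, and
\begin{equation}\label{partition}
1-\frac{E_y}{1-\chi_x\chi_y}=\frac{E_x\chi_y}{1-\chi_x\chi_y}=O(\eta|E_x|).
\end{equation}
Consequently,
\[
\Re\la\widetilde G,z\ra\leq\Re\la G-\chi_x^4R,z\ra-\eta^{7/4}\Re h_x+C|E_x|\big(\eta|\la R,z\ra|+\eta^{5/2}\big).
\]
If $d\geq\eta$, then $|\chi_x|^4\leq C\eta$. By strictness and \eqref{R}, the right-hand side is at most
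\[
-(c-C\eta)(d^2+|z_2|^2)+C\eta^{5/2}<0.
\]
If $d\leq\eta$, we use $|1-\chi_x^4|\leq C|E_x|$, \eqref{R} and \eqref{horizontal}. The right-hand side is then at most
\begin{multline*}
-c|z_2|^2+C|E_x|(\eta^2+\eta|z_2|)-\eta^{7/4}\Re h_x\\
\leq-\frac c2|z_2|^2+C\eta^2|E_x|-\eta^{7/4}\Re h_x,
\end{multline*}
which is nonpositive for small $\eta$ by \eqref{near}. Thus $\widetilde G\in\Nn$.

{\sl Step 3: the trajectories.} At $p=e^{is_l^x}x$ the function $E_x$ vanishes to infinite order. By \eqref{partition}, $\widetilde G$ has the same $1$-jet at $p$ as $G-R-\eta^{7/4}h_xz$. Since $G-R=A$ on the line $\C x$,
\[
\widetilde G(p)=e^{is^x_l}\dot x+i\big(\beta\sin s^x_l-\eta^{7/4}\Im h^*_\eta(e^{is^x_l})\big)p,
\]
and the dilation at $p$ is $\beta+O(\eta^{1/4})$. So the curves $e^{is^x_l(t)}x(t)$ are boundary trajectories of $\widetilde G$ provided that
\begin{equation}\label{system}
\dot s^x_l=\beta(t)\sin s^x_l-\eta^{7/4}\Im h^*_\eta(e^{is^x_l}),\qquad l=1,\ldots,N.
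\end{equation}
Here $h^*_\eta$ is built from the current family $s^x(t)$.

We solve \eqref{system} backwards from $s^x(T)=s$ by Peano's theorem. Suppose that, so far, all mutual distances have changed by a factor less than $2e^{\Lambda T}$ and $|s^x_l|<\eta/2$. Then the family is $K$-thin. For small $\eta$, all the $s_l^x$ follow one time-dependent scalar field, which has Lipschitz constant at most $\Lambda$ and is $O(\eta^{3/2})$ at $0$. By Gronwall's lemma, mutual distances have changed by a factor at most $e^{\Lambda T}$, and $|s^x_l|\leq C\eta^{3/2}$. Hence the solution exists on all of $[0,T]$ with these bounds. We treat $s^y$ in the same way. The logarithms of the weights differ from those of the motion by $O(\eta^{1/4})$, and Lemma \ref{weight} ends the proof.
\end{proof}

The next result glues two nearby sets exactly, in a short time and with almost no loss of weight.

\begin{proposition}\label{glue}
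There is an absolute constant $C$ such that the following holds for all small $\theta_0>0$. Let $s$ be a $1$-thin family in $[-\frac1{10},\frac1{10}]$. Then there are a $2$-thin family $\tilde s$, with $|\tilde s_l|\leq2|s_l|$, and a transition map of time at most $1$ which, for every $l$, carries both $e^{i\tilde s_l}e_1$ and $e^{i\tilde s_l}y_{\theta_0}$ to $e^{is_l}e_1$, with weight $\exp(-C\theta_0^{1/3})$.
\end{proposition}

\begin{proof}
Fix a small $\theta>0$ and, for the moment, any $3$-thin family $s$ in $[-\frac3{10},\frac3{10}]$. We construct a field tangent to the sphere at the points $e^{is_l}e_1$ and $e^{is_l}y_\theta$. The function $q=z_1^2+z_2^2$ maps $\overline{\B^2}$ to $\overline\D$ and takes the value $e^{2is_l}$ at both. We use Lemma \ref{flat} for the family $(2s_l)$.

{\sl Step 1: a contracting field.} Put $\eta=\theta^2$, $M=\theta^{-1/3}$, and
\[
\xi=\frac{E_\eta}S,\qquad\sigma=\frac1{1+M\xi},\qquad B(\zeta)=\frac1\zeta\,\frac{\xi(0)-\xi(\zeta)}{\xi(0)+\xi(\zeta)}.
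\]
Note that $\xi(0)=e^{-\eta}$. Divide $\overline\D$ into $\Omega_1=\{\eta|S|\leq\pi/16\}$ and its complement $\Omega_2$. On $\Omega_1$ we have $|\arg\xi|\leq7\pi/16$ and $\Re\xi\geq c\eta$. On $\Omega_2$ we have $|\xi|\leq C\eta|E_\eta|$ and $1-|\zeta|\leq|S|^{-4/3}\leq C\eta$. Hence $\sigma$ and $B$ are holomorphic in $\D$ and smooth on $\overline\D$, and $|\sigma|\leq2$. By the maximum principle $|B|\leq1+C\eta$. On $\Omega_2$ we have, more precisely,
\begin{equation}\label{Bbound}
|B|\leq1+C\eta|E_\eta|+C(1-|\zeta|).
\end{equation}

Introduce the unitary coordinates $u_1=z_1\cos\theta+z_2\sin\theta$ and $u_2=-z_1\sin\theta+z_2\cos\theta$, and let $\ell=(u_1\cos\theta+u_2\sin\theta)/\cos^2\theta$. Then $z_1\ell=u_1^2-u_2^2\tan^2\theta$, so $|z_1\ell|\leq1-|u_2|^2/2$ on the sphere. Define
\[
V(z)=\big(z_2^2\,\ell\,\sigma(q)^2B(q),\ -z_2\sigma(q)\big).
\]
Since $\Re\sigma=|\sigma|^2(1+M\Re\xi)$, on the sphere we have
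\[
\Re\la V(z),z\ra\leq|z_2\sigma(q)|^2\Big[\big(1-\tfrac12|u_2|^2\big)|B(q)|-1-M\Re\xi(q)\Big].
\]
If $q\in\Omega_1$, the bracket is at most $C\eta-cM\eta<0$. If $q\in\Omega_2$, by \eqref{Bbound} it is at most
\[
CM\eta|E_\eta(q)|+C(1-|q|)-\tfrac12|u_2|^2.
\]
This can be positive only if $|u_2|^2\leq CM\eta$, and in that case $|z_2|^2\leq CM\eta$ as well. Since $M\eta=\theta^{5/3}$, we obtain
\begin{equation}\label{defect}
\Re\la V(z),z\ra\leq C\theta^{10/3}|E_\eta(q)|+C\theta^{5/3}(1-|q|)\qquad(z\in\de\B^2).
\end{equation}

{\sl Step 2: normalization.} Let $E_1,h_1$ be the functions of Lemma \ref{flat} with parameter $1$, so that $E_1(0)=1/e$. With a large absolute constant $C_1$, set
\[
H(\zeta)=C_1\theta^{10/3}h_\eta(\zeta)+C_1\theta^{1/3}h_1(\zeta)+c_+\frac{i+\zeta}{i-\zeta}+c_-\frac{i-\zeta}{i+\zeta}.
\]
The last two fractions take the values $-i$ and $i$ at $\zeta=1$. We determine $c_\pm$ by the conditions $\min\{c_+,c_-\}=\theta^{1/3}$ and $\Im H(1)=0$. By Lemma \ref{flat}, $c_\pm=O(\theta^{1/3})$, the number $H(0)$ is positive and comparable to $\theta^{1/3}$, and
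\begin{equation}\label{Hbound}
|H'(e^{i\alpha})|\leq C\theta^{1/3}\qquad(|\alpha|\leq1).
\end{equation}
Let
\[
X(z)=V(z)+\big(0,\ e\,\sigma(0)z_2E_1(q)\big)-H(q)z.
\]
Then $X(0)=0$ and $dX_0=-H(0)\id$. We have $0<\sigma(0)\leq C\theta^{1/3}$ and
\[
\Re H(\zeta)\geq C_1\theta^{10/3}|E_\eta(\zeta)|+C_1\theta^{1/3}|E_1(\zeta)|+\tfrac14\theta^{1/3}(1-|\zeta|).
\]
Together with \eqref{defect}, this shows that $X/H(0)\in\Nn$.

{\sl Step 3: the trajectories.} At $\zeta=e^{2is_l}$ we have $\sigma=1$, $B=1/\zeta$ and $E_1=0$ to infinite order, and $\Re H=0$. Hence
\[
X(e^{is_l}e_1)=-i\,\Im H(e^{2is_l})\,e^{is_l}e_1,
\]
\[
X(e^{is_l}y_\theta)=-\tan\theta\ e^{is_l}\frac{dy_\theta}{d\theta}-i\,\Im H(e^{2is_l})\,e^{is_l}y_\theta.
\]
At each of these points $p$, the contribution of $V$ to $\la dX_p(p),p\ra$ is $O(\theta^2)$. By \eqref{Hbound}, $\Re\la dX_p(p),p\ra=O(\theta^{1/3})$.

Now let the family depend on $\theta\in[0,\theta_0]$, starting from the given family at $\theta=0$, according to
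\[
\frac{ds_l}{d\theta}=\cot\theta\ \Im H(e^{2is_l}).
\]
Here $H$ is built from $\theta$ and the current family. As long as that family is $3$-thin and lies in $[-\frac3{10},\frac3{10}]$, the scalar field on the right vanishes at $0$ and has Lipschitz constant at most $C\theta^{-2/3}$. This bound is integrable, so Carath\'eodory's existence theorem applies. By Gronwall's lemma, for small $\theta_0$ the solution continues to $\theta_0$, and all the numbers $|s_l|$ and $|s_l-s_j|$ change by a factor at most $2$. Put $\tilde s=s(\theta_0)$.

Finally, introduce the time $t=\int_\theta^{\theta_0}H(0)\cot\vartheta\,d\vartheta$. It tends to a limit $T=O(\theta_0^{1/3})$ as $\theta\to0$, and $X/H(0)$ is a Herglotz field on $[0,T)$. The curves $e^{is_l}e_1$ and $e^{is_l}y_\theta$ are boundary trajectories on each $[0,T']$, $T'<T$. Along them
\[
\int_0^{T'}|\beta|\,dt\leq C\int_0^{\theta_0}\theta^{1/3}\cot\theta\,d\theta\leq C\theta_0^{1/3}.
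\]
Apply Lemma \ref{weight} and let $T'\to T$ in \eqref{julia}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contacts}]
Let $w_0,w_1$ be given by Proposition \ref{split}. Fix $\theta_0$ so small that Proposition \ref{glue} applies and its weight $\mu=\exp(-C\theta_0^{1/3})$ satisfies $\mu(w_0+w_1/2)>1$. Fix a strict motion from $(e_1,ie_1)$ to $(e_1,y_{\theta_0})$ as in Proposition \ref{split}. Take $K$ and $\eta<1/10$ as in Proposition \ref{transport}, with $\eta$ so small that
\[
W:=\mu\Big(w_0\cos^2\frac\eta4+w_1\cos^2\frac{\pi+\eta}4\Big)>1.
\]
Finally, fix $\kappa>0$ with $8\kappa\leq\min\{\eta^2,(2K)^{-12}\}$. Call a family {\sl admissible} if it is $1$-thin and lies in $[-\eta^2/2,\eta^2/2]$.

Let $s$ be an admissible family of $N$ numbers. Proposition \ref{glue} gives a family $\tilde s$, and Proposition \ref{transport}, applied to $\tilde s$, gives families $s^x$ and $s^y$. Let $s'$ be the image under \eqref{shrink} of the $2N$ distinct numbers $s^x_l$ and $\pi/2+s^y_l$.

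The family $s'$ is admissible. Indeed, the map \eqref{shrink} is $2\kappa$-Lipschitz, so $s'$ lies in $[-4\kappa,4\kappa]$. If $r\geq8\kappa$, an interval of radius $r$ centered at a member of $s'$ contains all of $s'$. If $r<8\kappa$, it contains at least $N(r/8\kappa)^{1/12}/K\geq2Nr^{1/12}$ members.

Apply, in this order, the maps of Example \ref{koebe}, Proposition \ref{transport} and Proposition \ref{glue}. The composition is a transition map whose time is bounded by a constant $T_0$ independent of $s$. The points $e^{is'_j}e_1$ are divided into $N$ pairs, and the $l$-th pair is carried to $e^{is_l}e_1$ with two weights whose sum is $W$.

Start from the admissible family consisting of the number $0$ and repeat this construction $J$ times. The composition of the resulting maps, with the one constructed last applied first, has the required properties.
\end{proof}

\section{The growth of the coefficients}\label{coeff}

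Fix a unit vector $v\in\C^2$, and let $\mathcal F$ be the set of the functions
\[
F(\zeta)=\la f(\zeta e_1),v\ra,\qquad f\in S^0(\B^2).
\]
Write $[F]_m$ for the $m$-th Taylor coefficient of $F$, and put
\[
B_m=\sup_{F\in\mathcal F}|[F]_m|,\qquad I(\delta)=\sup_{F\in\mathcal F}\int_{|\zeta|=e^{-\delta}}|F'(\zeta)|\,|d\zeta|.
\]
The constants in this section do not depend on $v$.

\begin{proposition}\label{means}
Let $\varepsilon_0=(\log W)/T_0$. Then $I(\delta)\geq c\,\delta^{-2-\varepsilon_0}$ for all small $\delta>0$.
\end{proposition}

\begin{proof}
By Lemma \ref{perturb}.(1) with $y=-x$, some transition map of bounded time carries $e_1$ to $v$ with weight $c$. Composing it with the map of Theorem \ref{contacts}, we get a transition map $\vp$ of time $T\leq JT_0+C$. It satisfies \eqref{julia} with $p=e^{is_l}e_1$, $p'=v$, and constants $\lambda_l$ such that $e^T\sum_l\lambda_l^{-2}\geq cW^J$.

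Let $\omega(\zeta)=\la\vp(\zeta e_1),v\ra$ and $P=(1+\omega)/(1-\omega)$. By \eqref{concat} and Example \ref{koebe},
\[
F:=e^Tk\circ\omega=e^T(P^2-1)/4
\]
belongs to $\mathcal F$. By \eqref{julia}, $\Re P$ dominates $\lambda_l^{-1}$ times the Poisson kernel at $e^{is_l}$. So the Herglotz measure of $P$ has an atom of mass at least $\lambda_l^{-1}$ at each of these distinct points, and
\[
|P(\zeta)|^2\geq\sum_l\lambda_l^{-2}\left(\frac{1-|\zeta|^2}{|e^{is_l}-\zeta|^2}\right)^2.
\]
Write $\widehat F(\xi)=F(e^{-\xi})$ for $\Re\xi>0$. Let $\delta_0$ be a power of $2$ comparable to a small constant times $e^{-T}$. Then
\[
\int_{-1}^1|\widehat F(\delta_0+i\alpha)|\,d\alpha\geq\frac{cW^J}{\delta_0}-\frac{e^T}2\geq\frac{cW^J}{2\delta_0}.
\]
By Theorem \ref{growth}, $|\widehat F|\leq C$ on $\Re\xi=1$. Hence the area integral of $|\widehat F'|$ over $[\delta_0,1]\times[-1,1]$ is at least $cW^J/\delta_0$. It follows that, for some power of two $\delta_1\in[\delta_0,1/2]$,
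\[
\iint_{[\delta_1,2\delta_1]\times[-1,1]}|\widehat F'|\geq\frac{cW^J}{\delta_1}.
\]

We transfer this estimate to all smaller scales. Let $0<\kappa\leq1$, and let $F_\kappa\in\mathcal F$ be obtained from $F$ by \eqref{concat}, using the Koebe transition map of time $-2\log\kappa$. Since $k(e^{-\xi})=(2\sinh(\xi/2))^{-2}$, we have
\[
\widehat F_\kappa(\Psi(\xi))=\kappa^{-2}\widehat F(\xi),\qquad\Psi(\xi)=2\,{\rm arsinh}(\kappa\sinh(\xi/2)).
\]
On $(0,1]\times[-1,1]$ we have $|\sinh(\xi/2)|<4/5$. So on this set $\Psi$ is univalent, $|\Im\Psi|<\pi$, $|\Psi'|$ is comparable to $\kappa$, and $\Re\Psi$ is comparable to $\kappa\Re\xi$. Changing variables,
\[
\iint_{[c\kappa\delta_1,C\kappa\delta_1]\times[-\pi,\pi]}|\widehat F_\kappa'|\geq\frac{cW^J}{\kappa\delta_1}.
\]
Integral means increase with the radius, so $I(c\kappa\delta_1)\geq cW^J(\kappa\delta_1)^{-2}$. Since $\kappa$ is arbitrary, $I(\delta)\geq cW^J\delta^{-2}$ whenever $\delta\leq ce^{-JT_0}$. Given $\delta$, we take the largest such $J$.
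\end{proof}

The passage from integral means to a single coefficient uses a small perturbation of the identity. The idea is due to Carleson and Jones \cite{CJ} in one variable.

\begin{lemma}\label{CJ}
Let $\delta_m=(1+10\log m)/m$. Then $I(\delta_m)\leq CmB_m+C$ for all large $m$.
\end{lemma}

\begin{proof}
Let $F\in\mathcal F$ and $D(\zeta)=e^{-1/m}\zeta F'(e^{-1/m}\zeta)$. Let $b$ be a polynomial of degree at most $2m$, with $b(0)=0$ and $|b|\leq e^{-2}$ on $\D$. Then $|b(e^t\zeta)|\leq1$ for $\zeta\in\D$ and $0\leq t\leq1/m$. So, for each $a\in\D$,
\[
\big(-z_1(1+a\,b(e^tz_1)),\ -z_2\big),\qquad0\leq t\leq1/m,
\]
is a Herglotz field. The first component of its transition map depends holomorphically on $a$, and has the form
\[
\psi_a(z_1)=e^{-1/m}z_1\big(1-a\,b(z_1)/m+O(a^2)\big).
\]
By \eqref{concat}, the holomorphic function $a\mapsto[e^{1/m}F\circ\psi_a]_m$ is bounded by $B_m$ on $\D$. The Cauchy estimate for its derivative at $0$ gives
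\begin{equation}\label{dual}
|[bD]_m|\leq mB_m.
\end{equation}

Let $\mathcal V$ be the de la Vall\'ee Poussin kernel whose Fourier coefficients are $1$ for $|j|\leq\lfloor m/2\rfloor$ and $0$ for $|j|\geq2\lfloor m/2\rfloor$. Its $L^1$ norm, for the normalized measure on the circle, is at most $3$. For any measurable $\phi$ on the circle with $|\phi|\leq1$, we may take $b=\zeta^m(\mathcal V*\phi)/(3e^2)$ in \eqref{dual}. By duality, $\|\mathcal V*D\|_{L^1}\leq CmB_m$. The same bound holds for the mean of the polynomial $\mathcal V*D$ on the circle of radius $m^{-10/m}$. Since $|[D]_j|\leq Cj^3$ by Theorem \ref{growth}, on that circle
\[
|D-\mathcal V*D|\leq C\sum_{j\geq m/2}j^3m^{-10j/m}\leq C.
\]
This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
After a unitary change of coordinates, $u=e_1$ and $v\in\C^2\times\{0\}$. A Herglotz field $G$ on $\B^2$ extends to the Herglotz field $(G(z_1,z_2,t),-z_3,\ldots,-z_n)$ on $\B^n$. It is therefore enough to consider $n=2$. By Proposition \ref{means} and Lemma \ref{CJ},
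\[
B_m\geq c\,\frac{m^{1+\varepsilon_0}}{(\log m)^{2+\varepsilon_0}}
\]
for all large $m$. The theorem follows with $\varepsilon=\varepsilon_0/2$.
\end{proof}

\subsection{Comparison with the unit disc and open questions}

The normalized univalent functions on $\D$ form a bounded subset of the Hardy space $H^p$ for every $p<1/2$. On the other hand, $|[F]_m|\leq C_pm^{1/p-1}\|F\|_{H^p}$ for $0<p<1$ (see \cite{D} for both facts). By Theorem \ref{main}, the set $\mathcal F$ is not bounded in $H^p$ when $1/(2+\varepsilon)<p<1/2$. So this classical property also fails in dimension two.

The exponent $\varepsilon$ given by our proof is small, and we do not know the true rate of growth of $B_m$. The mapping in Theorem \ref{main} depends on $m$. We have not shown that a single mapping has such large coefficients in infinitely many degrees.

Our Herglotz fields depend on time, so Theorem \ref{main} does not decide \eqref{questions} for starlike mappings, which correspond to autonomous fields. There is an obstruction to making the construction autonomous. If an autonomous generator $G$ is holomorphic near a boundary trajectory $p$, then $d\vp_t(G(p(0)))=G(p(t))$, and it follows that
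\[
\la\dot p(t),p(t)\ra=\la\dot p(0),p(0)\ra\exp\int_0^t\beta.
\]
The trajectories in Example \ref{koebe} have a nonzero velocity in the direction $ip$, and in an autonomous flow this component could only grow. Step 3 of Proposition \ref{split} requires it to become small. We do not know whether the coefficients of starlike mappings of $\B^n$ are $O(m)$.

\end{document}
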